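\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{amssymb}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\Lpol}{\mathrm{Lip}_{\mathrm{pol}}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{hyp}[prop]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}

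\title[Optimal regularity of densities for semilinear SPDEs]{Optimal
regularity of the density for semilinear dissipative parabolic SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the law of the solution, at a fixed point in time and space, of
a stochastic heat equation on a bounded domain with additive noise and
monotone drift. Suppose that the drift is H\"older of order
$\alpha\geq0$, with polynomial bounds, and that the noise of the last $r$
units of time has variance at least $cr^\gamma$ at that point. For
positivity preserving covariances, we prove that the density belongs to
the H\"older--Zygmund class of order $\alpha-1+2/\gamma$ whenever this
number is positive. For $\gamma<2$ the order is optimal for every
$\alpha$, and positivity is not needed if $\alpha=0$ or $\alpha\geq1$. A
density exists for every continuous monotone drift and every covariance
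if $\gamma\leq2$, whereas atoms can occur for every $\gamma>2$.
\end{abstract}

\subjclass[2020]{60H15, 60H07}
\keywords{Stochastic partial differential equation, regularity of
densities, monotone drift, dead core.}
\maketitle

\section{Introduction}
Let $\co\subset\erre^d$ be a bounded domain, and let $u$ be the mild
solution to
\begin{equation}\label{eq:spde}
du(s)-\Delta u(s)\,ds+f(u(s))\,ds=\eta u(s)\,ds+B\,dW(s),\qquad u(0)=u_0.
\end{equation}
Here $\Delta$ is the Dirichlet Laplacian, with heat kernel $G$, the
function $f$ is continuous and increasing, $W$ is a cylindrical Wiener
process on $L^2(\co)$, and $B$ is a bounded operator. We fix $t>0$ and
$x\in\co$, and ask how smooth the law of $X:=u(t,x)$ is. The answer
depends on the H\"older exponent $\alpha\geq0$ of $f$ and on the exponent
$\gamma>0$ in the non-degeneracy condition
\begin{equation}\label{eq:L}
g(r):=\int_0^r\|B^*G_s(x,\cdot)\|_2^2\,ds\geq c\,r^\gamma,\qquad 0<r\leq t.
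\end{equation}

Marinelli, Nualart and Quer-Sardanyons \cite[Thm.~5.1]{MNQ} assumed
\eqref{eq:L} with $\gamma<2$. They proved that $X$ has a density if
$f\in C^1$, and that the density is of class $C^{m-2}$ if $f\in C^m$,
the derivatives of $f$ being polynomially bounded. Their proof also uses
that $Q:=BB^*$ preserves positivity. They conjectured that the $C^1$
condition is far from necessary. We show that the problem is governed by
the number
\[
\beta:=\alpha-1+\frac2\gamma .
\]
Our results, stated precisely in Theorems \ref{thm:main},
\ref{thm:sharp} and \ref{thm:core}, are as follows.
\begin{itemize}
\item If $\gamma\leq2$, then $X$ has a density for every continuous
increasing $f$, with no condition on its growth or on the sign of $Q$.
This is false for every $\gamma>2$.
\item If $Q$ preserves positivity and $\beta>0$, the density belongs to
the H\"older--Zygmund space $\cC^\beta$, with no restriction on
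$\gamma$. For $\gamma<2$ and $\alpha\notin{]0,1[}$, positivity can be
dropped. Thus $C^{m-2}$ in \cite{MNQ} improves to
$\cC^{m-1+2/\gamma}\subset C^m$, which is $\cC^{m+3}$ for space-time white
noise.
\item For every $\gamma\in{]0,2[}$ and $\alpha\geq0$, the exponent
$\beta$ cannot be increased.
\item For $0<\alpha<1$ and positivity preserving $Q$, a density still
exists at $\beta=0$ but may be unbounded. For $\beta<0$ there may be an
atom.
\end{itemize}
Remark \ref{rmk:open} lists the cases in which we do not determine the
best exponent.

Most earlier work on such equations uses the Malliavin calculus, and hence
differentiates the drift. Absolute continuity was obtained in this way,
for multiplicative noise, by Pardoux and Zhang \cite{PZ} on an interval,
by Marinelli and Quer-Sardanyons \cite{MQ} on bounded domains, and by
Salins and Tindel \cite{ST} on $\erre^d$. Fournier and Printems
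\cite{FP} treated rough coefficients by comparing the solution, on a
short final time interval, with a conditionally Gaussian variable.
Debussche and Romito \cite{DR} turned this idea into estimates in the Besov
spaces $B^s_{1,\infty}$. See \cite{SS} for SPDEs, \cite{Rom} for higher
order approximations, and \cite{BC} for a related interpolation method.
H\"older continuity of the density for scalar SDEs with bounded drift is
proved in \cite{BK}. The closest exponent we know of is due to
Anzeletti, Galeati, Richard and Tanr\'e \cite{AGRT}. For SDEs driven by a
fractional Brownian motion of index $\gamma/2$, with drift of regularity
$1-1/\gamma<\alpha<1$, they obtain a density in $B^s_{1,\infty}$ for all
$s<\beta$.

We apply the idea of \cite{FP,DR} at all dyadic scales and sum the
errors, in the spirit of \cite{BC}. The main point is that each error
is the derivative of a Gaussian kernel convolved with a weighted density
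whose H\"older norm can be estimated without loss. This is done by a
change of variables in finite dimension, essentially a discrete Girsanov
transformation. For absolute continuity we restrict $X$ to lines in the
Cameron--Martin space, a classical device (see \cite{BH}), and show that
monotonicity forces the drift term to have small total variation along
them.

Section \ref{sec:wp} contains the pathwise theory of \eqref{eq:spde}. In
Section \ref{sec:alt} we write $X$ as a function of a sequence of Gaussian
variables. Section \ref{sec:aux} provides two estimates on the solution
map and a general criterion for regularity of densities. The main theorem
is stated and proved in Section \ref{sec:main}, and its optimality is the
subject of Section \ref{sec:opt}.

\subsection*{Notation}
We write $a\lesssim b$ if $a\leq Cb$ for some constant $C$, and
$\Gamma[v]$ for the centered Gaussian density of variance $v$. Let
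$a=k+\theta$, with $k\geq0$ an integer and $0<\theta\leq1$. For a map
$\Phi$ between Banach spaces and a convex set $A$, we denote by
$\|\Phi\|_{a;A}$ the sum of the suprema on $A$ of
$\Phi,D\Phi,\dots,D^k\Phi$ and of the $\theta$-H\"older seminorm of
$D^k\Phi$ on $A$. We let $\|\Phi\|_{0;A}$ be the supremum norm. The class
$\Lpol^a$ consists of the continuous maps for which this norm, taken on
the ball of radius $R$ about $0$, grows at most polynomially in $R$. A
$C^m$ function with polynomially bounded derivatives belongs to
$\Lpol^m$.

For $\beta>0$, $\cC^\beta=B^\beta_{\infty,\infty}(\erre)$ is the space of
bounded continuous $q$ such that
$\|\mathsf D_h^kq\|_\infty\lesssim|h|^\beta$ for some (equivalently, every)
integer $k>\beta$, where $\mathsf D_hq:=q(\cdot+h)-q$. For non-integer
$\beta$ it is the usual H\"older space (see \cite[\S2.5]{Tri}).

\section{Well-posedness and stability}\label{sec:wp}
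Throughout, $u_0\in C(\overline\co)$ is not random, $\eta\geq0$, and $f$ is
continuous and (weakly) increasing. We set $F(\tau):=f(\tau)-\eta\tau$ and
$S(s):=e^{s\Delta}$, and denote the filtration of $W$ by $(\mathcal F_s)$.
As in \cite{MNQ}, we work with a continuous stochastic convolution.

\begin{hyp}
The field $Z(s):=\int_0^sS(s-r)B\,dW(r)$ has continuous paths on
$[0,t]\times\overline\co$.
\end{hyp}

Let $E$ be the space of bounded continuous functions on $[0,t]\times\co$,
with the supremum norm $\|\cdot\|$. By Fernique's theorem,
$\E e^{K\|Z\|}<\infty$ for all $K$. The operator
\[
\cG\phi(s):=\int_0^sS(s-r)\phi(r)\,dr
\]
maps bounded measurable functions into $E$. For $\phi\in L^2(0,t;L^2)$,
the function $w=\cG\phi$ is the solution in
$H^1(0,t;L^2)\cap L^2(0,t;H^1_0)$ of $(\partial_s-\Delta)w=\phi$, $w(0)=0$.

\begin{defi}
A \emph{barrier from time $s_0$} is a bounded continuous function
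$\omega\geq0$ on $[s_0,t]\times\co$ that belongs to
$H^1(s_0,t;L^2)\cap L^2(s_0,t;H^1)$ and satisfies
$(\partial_s-\Delta)\omega\geq0$ weakly. We denote by $E_\omega$ the Banach
space of all $v\in E$ with $v=0$ for $s<s_0$ and $|v|\leq C\omega$ for
$s\geq s_0$, the norm $\|v\|_\omega$ being the least such $C$.
\end{defi}

For $\omega=1$ and $s_0=0$ one has $E_\omega=E$. The maximum principle gives
$S(s'-s)\omega(s)\leq\omega(s')$ for $s_0\leq s<s'$. Hence $\cG$ has norm at
most $t$ on $E_\omega$ and, by Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int_{s_0}^t\!\int_\co G_{t-s}(x,y)\,\omega(s,y)^\alpha\,dy\,ds
\leq(t-s_0)\,\omega(t,x)^\alpha,\qquad0<\alpha\leq1.
\end{equation}
The next result is a nonlinear form of the domination by the heat flow
used in \cite{MNQ}.

\begin{prop}\label{prop:wp}
For every $z\in E$, the equation $u=z-\cG F(u)$ has a unique solution
$\cU(z)\in E$. One has $\|\cU(z)\|\lesssim1+\|z\|$ and, for every barrier
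$\omega$ and $v\in E_\omega$,
\begin{equation}\label{eq:lip}
\|\cU(z+v)-\cU(z)\|_\omega\leq2e^{\eta t}\|v\|_\omega .
\end{equation}
If $V\in E$ and $V\geq-\eta$, then $R_V:=(I+\cG V)^{-1}$ has norm at most
$2e^{\eta t}$ on $E_\omega$.
\end{prop}
\begin{proof}
Let $u$, $u'$ be solutions with data $z$, $z+v$, where $\|v\|_\omega\leq1$.
Set $w:=u'-u-v$ and $\bar w:=(2e^{\eta s}-1)\omega$, and suppose first that
$w(s_0)=0$. On $\{w>\bar w\}$ we have $u'>u$, hence
\[
(\partial_s-\Delta)w=F(u)-F(u')\leq\eta(w+v)
\leq\eta(w-\bar w)+2\eta e^{\eta s}\omega .
\]
Moreover $(\partial_s-\Delta)\bar w\geq2\eta e^{\eta s}\omega$. Testing
with $(w-\bar w)^+\in H^1_0$ and using Gronwall's inequality, we get
$w\leq\bar w$. In the same way $w\geq-\bar w$. This argument, applied on
$[0,s_0]$ with $\omega=0$, shows that $w$ does vanish up to time $s_0$. We
have proved \eqref{eq:lip} and uniqueness. The Volterra operator
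$I+\cG V$ is invertible on $E$, and the same proof applies with
$V(s,y)\tau$ in place of $F(\tau)$.

Since $0$ solves the equation with datum $\cG F(0)$, every solution
satisfies $\|u\|\leq2e^{\eta t}(\|z\|+t|F(0)|)$. Replace $F(\tau)$ by
$F((-n)\vee\tau\wedge n)$, whose sum with $\eta\tau$ is still increasing.
Schauder's theorem in $L^2(0,t;L^2)$, where $\cG$ is compact, gives a
solution of the truncated equation. It lies in $E$ and obeys the same
bound, so for large $n$ it solves the original equation.
\end{proof}

The mild solution to \eqref{eq:spde} is therefore
\[
u=\cU(z_*),\qquad z_*:=S(\cdot)u_0+Z .
\]

\section{An alternative expression for $u(t,x)$}\label{sec:alt}
Let $H:=L^2(0,t;L^2)$ and $W(h):=\int_0^t\ip{h(s)}{dW(s)}$. For $h\in H$ set
\begin{equation}\label{eq:vh}
v_h:=\E[Z\,W(h)]=\cG(Bh),\qquad\text{so that}\quad\|v_h\|\lesssim\|h\|_H .
\end{equation}
Let $\sk(s):=B^*G_{t-s}(x,\cdot)$. For $s<t$ one has
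$[S(t-s)Z(s)](x)=W(\sk1_{[0,s]})$, and the left-hand side tends to $Z(t,x)$
in $L^2(\Omega)$ as $s\uparrow t$. Thus $\sk\in H$ and $Z(t,x)=W(\sk)$.

For an interval $I\subset[0,t]$ with $\sigma_I:=\|\sk1_I\|_H>0$, define
\[
h_I:=\sk1_I/\sigma_I,\qquad\xi_I:=W(h_I),\qquad v_I:=v_{h_I}.
\]
Then $\xi_I$ is standard Gaussian and independent of $Z-\xi_Iv_I$. The
function $v_I$ vanishes up to time $\inf I$, and $v_I(t,x)=\sigma_I$. If
$Q$ preserves positivity, then $Bh_I\geq0$, so $v_I$ is a barrier from time
$\inf I$.

Assume now \eqref{eq:L}. Choose $t=\delta_0>\delta_1>\cdots$ with
$g(\delta_j)=4^{-j}g(t)$, and put $s_j:=t-\delta_j$. We write $\sigma_j$,
$h_j$, $\xi_j$, $v_j$ for the objects attached to $[s_j,s_{j+1}]$. The $h_j$
are orthonormal, and
\begin{equation}\label{eq:scales}
\sigma_j=2^{-j}\sigma_0,\qquad\delta_j\lesssim2^{-2j/\gamma},\qquad
Z(t,x)=\sum_{j\geq0}\sigma_j\xi_j .
\end{equation}
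The martingale $\sum_{i<j}\xi_iv_i=\E[Z|\xi_0,\dots,\xi_{j-1}]$ converges
uniformly, almost surely and in $L^2(\Omega)$. Hence
$\vartheta:=z_*-\sum_i\xi_iv_i$ is well defined and independent of
$(\xi_i)$. Set
\[
z_j:=\vartheta+\sum_{i<j}\xi_iv_i,\qquad M_j:=\cU(z_j)(t,x),\qquad
\rho:=1+\sup_j\|z_j\|+\sup_j\frac{|\xi_j|}{1+j}.
\]
We regard these as functions of the sequence $\xi=(\xi_i)$, with
$\vartheta$ as a parameter. Vectors of $\erre^{n+1}$ are identified with
sequences that vanish after the index $n$, and $|\cdot|$ is the Euclidean
norm.

\begin{prop}\label{prop:alt}
One has $M_j\to X$ almost surely, and
\begin{equation}\label{eq:ej}
e_j:=M_{j+1}-M_j-\sigma_j\xi_j
=-\ell_j\big[F(\cU(z_{j+1}))-F(\cU(z_j))\big],
\end{equation}
where $\ell_j[\phi]:=\int_{s_j}^t\int_\co G_{t-s}(x,y)\phi(s,y)\,dy\,ds$.
Moreover, for finitely supported $\xi$, $\xi'$ and every $K>0$,
\begin{equation}\label{eq:rho}
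|\rho(\xi)-\rho(\xi')|\lesssim|\xi-\xi'|,\qquad|\xi_i|\leq(1+i)\rho(\xi),
\qquad\sup_n\E e^{K\rho(\xi_0,\dots,\xi_n)}<\infty .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:lip}, $\cU(z_j)\to\cU(z_*)$, and $\cU(z_{j+1})=\cU(z_j)$ up to
time $s_j$. This gives the first two claims. By \eqref{eq:vh}, the affine
maps $\xi\mapsto z_j$ are Lipschitz uniformly in $j$, hence $\rho$ is
Lipschitz. Since $z_j=\E[z_*|\vartheta,\xi_0,\dots,\xi_{j-1}]$, Doob's
inequality gives $\E\sup_je^{K\|z_j\|}\leq4\E e^{K\|z_*\|}$. Finally,
$\sup_j|\xi_j|/(1+j)$ has Gaussian tails by a union bound.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Smoothness of the solution map}
\begin{lemma}\label{lm:smooth}
Let $f\in\Lpol^\alpha$ with $\alpha\geq1$. Then $\cU$ and $F\circ\cU$ are of
class $\Lpol^\alpha$ from $E$ to $E$. If $\alpha>1$, then
$D\cU(z)=R_{V(z)}$ with $V(z):=F'(\cU(z))$, and
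$D(F\circ\cU)(z)=V(z)R_{V(z)}$ is of class $\Lpol^{\alpha-1}$ from $E$ to
$\mathcal L(E_\omega)$, with bounds independent of the barrier $\omega$.
\end{lemma}
\begin{proof}
The superposition operator $F$ is of class $\Lpol^\alpha$ on $E$, and $\cU$
is Lipschitz. This settles the case $\alpha=1$. Let $\alpha>1$. The inverse
function theorem, applied to $u\mapsto u+\cG F(u)$, gives the formula for
$D\cU$. By Proposition \ref{prop:wp} and the expansion
$R_{V+V'}=\sum_{n\geq0}(-R_V\cG V')^nR_V$, the map
$V\mapsto R_V\in\mathcal L(E_\omega)$ is smooth near the convex set
$\{V\geq-\eta\}$, and each of its derivatives is bounded there uniformly in
$\omega$. Therefore, if $\cU\in\Lpol^b$ for some $b\geq1$, then $V(\cdot)$
and $R_{V(\cdot)}$ are of class $\Lpol^{b\wedge(\alpha-1)}$, and so
$\cU\in\Lpol^{(b+1)\wedge\alpha}$. After finitely many steps we reach
$b=\alpha$, and all claims follow.
\end{proof}

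\subsection{Variation along lines}
The following estimate uses only the monotonicity of $f$.

\begin{lemma}\label{lm:var}
Let $\omega$ be a barrier from time $t-r$, let $\|v\|_\omega\leq1$,
$z\in E$, and $u_\tau:=\cU(z+\tau v)$. Then $\tau\mapsto u_\tau(t,x)$ is
Lipschitz and, for every $L>0$,
\[
\int_{-L}^L\big|\partial_\tau u_\tau(t,x)-v(t,x)\big|\,d\tau
\leq\cG\big(|f(u_L)-f(u_{-L})|\big)(t,x)+4\eta e^{\eta t}Lr\,\omega(t,x).
\]
\end{lemma}
\begin{proof}
We use Kato's inequality: if $w=\cG\phi$ with $\phi$ bounded, then
$|w|\leq\cG(\phi\sgn w)$. To see it, let
$\Phi(w)=(w^2+\varepsilon^2)^{1/2}-\varepsilon$. Then
$(\partial_s-\Delta)\Phi(w)\leq\Phi'(w)\phi$ by convexity, and it suffices
to apply the maximum principle and let $\varepsilon\to0$.

For $\tau<\tau'$ set
\[
U:=u_{\tau'}-u_\tau,\qquad D:=f(u_{\tau'})-f(u_\tau),\qquad
w:=U-(\tau'-\tau)v=\cG(\eta U-D).
\]
Let $\chi:=1$ where $v\geq0$ and $\chi:=-1$ elsewhere. We claim that
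$-D\sgn w\leq\chi D$. Where $\chi D\geq0$, the right-hand side is $|D|$.
Where $\chi D<0$, monotonicity gives $\chi U<0$, hence
$\chi w=\chi U-(\tau'-\tau)|v|<0$, and the two sides are equal. By
\eqref{eq:lip} and \eqref{eq:jensen} it follows that
\[
|w(t,x)|\leq\cG\big(\chi f(u_{\tau'})-\chi f(u_\tau)\big)(t,x)
+2\eta e^{\eta t}(\tau'-\tau)\,r\,\omega(t,x).
\]
Since $\chi$ does not depend on $\tau$ or $\tau'$, the right-hand side
telescopes along any partition of $[-L,L]$.
\end{proof}

\subsection{A criterion for regularity of densities}
In this subsection $(\xi_j)$ is any sequence of independent standard
Gaussian variables, independent of a random element $\vartheta$, and
$\sigma_j=2^{-j}\sigma_0>0$. Functions may depend measurably on
$\vartheta$, but constants may not. The closed unit ball about a finitely
supported $\xi$ is denoted by $\BB(\xi)$.

\begin{prop}\label{prop:crit}
Let $M_j$ be continuous functions of $(\xi_0,\dots,\xi_{j-1})$ with
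$M_j\to X$ almost surely, let $e_j:=M_{j+1}-M_j-\sigma_j\xi_j$, and let
$\rho\geq1$ satisfy \eqref{eq:rho}. Assume that, for some $a\geq0$,
$\kappa>1$ and $p\geq1$,
\begin{equation}\label{eq:c1}
\|e_j\|_{a;\BB(\xi)}\lesssim2^{-\kappa j}(1+|\xi_j|)\,\rho(\xi)^p
\end{equation}
for all $j$ and $\xi$. If $0<a<1$, assume also that
\begin{equation}\label{eq:c2}
\|M_j\|_{a+1;\BB(\xi)}\lesssim\rho(\xi)^p,\qquad
\partial_iM_j\geq\sigma_i\exp\big(-C2^{-(\kappa-1)i}\rho^p\big)\quad(i<j).
\end{equation}
Then $X$ has a density in $\cC^{a+\kappa-1}$.
\end{prop}
\begin{proof}
\textsl{Step 1: reduction to weighted densities.} For $j\geq0$ and
$\lambda\in[0,1]$, set $n:=j+1$ and
\[
Y=Y_{j,\lambda}:=M_j+\sigma_j\xi_j+\lambda e_j+\sigma_n\xi_n .
\]
We shall show that the signed measure $\E[e_j;\,Y\in d\tau]$ has a density
$q_{j,\lambda}$ with
\begin{equation}\label{eq:q}
\|q_{j,\lambda}\|_{a;\erre}\lesssim2^{-\kappa j},
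\end{equation}
uniformly in $j$ and $\lambda$. Let us first see that this suffices.

Put $X_j:=M_j+\sum_{i\geq j}\sigma_i\xi_i$. Then $X_j\to X$ and
$X_{j+1}-X_j=e_j$, and $X_j$ has a density $\mathsf p_j$ with bounded
derivatives of all orders. The variable $X_j+\lambda e_j$ is the sum of $Y$
and of a variable with density $\Gamma_j:=\Gamma[\sum_{i>n}\sigma_i^2]$ that
is independent of $(Y,e_j)$. Hence, for a test function $\phi$,
\[
\E\phi(X_{j+1})-\E\phi(X_j)
=\int_0^1\E\big[e_j\,(\Gamma_j*\phi')(Y_{j,\lambda})\big]\,d\lambda,
\]
that is,
$\mathsf p_{j+1}-\mathsf p_j=-\int_0^1\Gamma_j'*q_{j,\lambda}\,d\lambda$. As
$\|\Gamma'_j\|_1\lesssim2^j$ and $\kappa>1$, the $\mathsf p_j$ converge
uniformly, and their limit is the density of $X$. For an integer
$k>a+\kappa$,
\[
\|\mathsf D_h^{2k}(\Gamma_j'*q_{j,\lambda})\|_\infty
\leq\|\mathsf D_h^k\Gamma_j'\|_1\,\|\mathsf D_h^kq_{j,\lambda}\|_\infty
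\lesssim2^{(1-\kappa)j}\,(1\wedge2^j|h|)^k\,|h|^a .
\]
The sum over $j$ is $\lesssim|h|^{a+\kappa-1}$, as required.

It remains to prove \eqref{eq:q}. We work in $\erre^{n+1}$, with standard
Gaussian density $\varphi$, and no constant will depend on $j$ or
$\lambda$. Write
\[
Y=M_0+\sum_{i\leq n}\sigma_i\xi_i+\sum_{i<n}\sigma_{i+1}c_i(\xi_0,\dots,\xi_i),
\]
where $c_i:=e_i/\sigma_{i+1}$ for $i<j$ and $c_j:=\lambda e_j/\sigma_n$. With
$\varepsilon:=1\wedge\frac{\kappa-1}2$, \eqref{eq:c1} and \eqref{eq:rho}
give
\begin{equation}\label{eq:ci}
\|c_i\|_{a;\BB(\xi)}\leq b_i:=C2^{-\varepsilon i}\rho(\xi)^{p+1}.
\end{equation}

\smallskip\noindent
\textsl{Step 2: boundedness.} Let $\Theta_K:=(1+|\xi_j|)e^{K\rho}$. By
\eqref{eq:rho}, $\log\Theta_K$ is Lipschitz and $\E\Theta_K$ is finite, with
bounds independent of $j$. We claim that, for every $K>0$ and every
Borel $\phi\geq0$,
\begin{equation}\label{eq:bdd}
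\E[\Theta_K\,\phi(Y)]\leq C_K\|\phi\|_1 .
\end{equation}
For $0\leq i_0\leq n$ define $\zeta_i:=\xi_i$ if $i\leq i_0$, and
$\zeta_i:=\xi_i+c_{i-1}(\xi)$ if $i>i_0$. The map $\xi\mapsto\zeta$ is a
triangular homeomorphism that preserves Lebesgue measure, and
\[
Y(\xi)=\tilde Y(\zeta):=M_0+\sum_{i\leq n}\sigma_i\zeta_i
+\sum_{i<i_0}\sigma_{i+1}c_i(\zeta_0,\dots,\zeta_i).
\]
Note that $\tilde Y$ is affine in $\zeta_{i_0}$, with slope $\sigma_{i_0}$.

Fix an integer $l\geq1$ and let $A_l:=\{l\leq\rho<l+1\}$. By \eqref{eq:ci}
we can choose $i_0\leq n$ with $2^{i_0}\lesssim l^C$ such that
\[
\sum_i(1+i)|\zeta_i-\xi_i|\leq\frac1{l+1}\qquad\text{on }A_l
\]
(the sum vanishes if $i_0=n$). On $A_l$ we then have $|\zeta-\xi|\leq1$ and
$|\ip\xi{\zeta-\xi}|\leq1$. Hence $\varphi(\xi)\leq e^{3/2}\varphi(\zeta)$ and
$\Theta_K(\xi)\lesssim e^{-l}\Theta_{K+1}(\zeta)$ there. Changing variables,
\[
\E[1_{A_l}\Theta_K\phi(Y)]\lesssim e^{-l}\,\E[\Theta_{K+1}\phi(\tilde Y)].
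\]
Let $\xi^\circ$ be $\xi$ with $\xi_{i_0}$ replaced by $0$. The ratio
$\Theta_{K+1}(\xi)/\Theta_{K+1}(\xi^\circ)$ and its inverse are at most
$e^{C|\xi_{i_0}|}$. Integrating first in $\xi_{i_0}$, we get
\[
\E[\Theta_{K+1}\phi(\tilde Y)]
\lesssim\sigma_{i_0}^{-1}\|\phi\|_1\,\E\Theta_{K+1}(\xi^\circ)
\lesssim l^C\|\phi\|_1 .
\]
Summing over $l$ proves \eqref{eq:bdd}. This gives \eqref{eq:q} for $a=0$,
so let $a>0$ from now on.

\smallskip\noindent
\textsl{Step 3: $Y$ as a coordinate.} We construct a homeomorphism
$(\tau,w)\mapsto\xi(\tau,w)$ from $\erre\times\erre^n$ onto $\erre^{n+1}$
such that $Y(\xi(\tau,w))=\tau$ and $d\xi=J(\tau,w)\,d\tau\,dw$, with the
following property. There is a constant $K$ such that, for all
$(\tau,w)$, setting $\Lambda:=e^{K\rho(\xi(\tau,w))}$ and
$I:=[\tau-1/\Lambda,\tau+1/\Lambda]$,
\begin{equation}\label{eq:curve}
\begin{gathered}
\xi(I,w)\subset\BB(\xi(\tau,w)),\qquad
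\|J(\cdot,w)\|_{a;I}\leq\Lambda J(\tau,w),\\
\|\xi_i(\cdot,w)-\xi_i(\tau,w)\|_{a\vee1;I}\leq\Lambda2^{-\varepsilon i}
\qquad(0\leq i\leq n).
\end{gathered}
\end{equation}

Let first $a=k+\theta\geq1$. We use the map of Step 2 with $i_0=0$ and take
$w:=(\zeta_1,\dots,\zeta_n)$, so that $J=1/\sigma_0$. For fixed $w$, the
coordinate $\xi_0$ is affine in $\tau$ with slope $1/\sigma_0$, and
$\xi_{i+1}=\zeta_{i+1}-c_i(\xi_0,\dots,\xi_i)$. Consider an interval of
length at most one, containing $\tau$, on which the curve stays in
$\BB(\xi(\tau,w))$. On this interval, let $[\cdot]_l$ be the supremum of
the $l$-th derivative for $1\leq l\leq k$, and let $[\cdot]_{k+1}$ be the
$\theta$-H\"older seminorm of the $k$-th derivative. The chain rule and
\eqref{eq:ci} give
\[
[\xi_{i+1}]_l\leq b_i\Big(P_l+\sum_{i'\leq i}[\xi_{i'}]_l\Big),\qquad
P_l:=C\Big(1+\sum_{1\leq l'<l}\,\sum_{i'\leq n}[\xi_{i'}]_{l'}\Big)^l,
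\]
with $b_i$ evaluated at $\xi(\tau,w)$. Iterating in $i$,
\[
P_l+\sum_i[\xi_i]_l\leq(P_l+\sigma_0^{-1})\prod_i(1+b_i).
\]
Since $1+b\leq\exp\big((p+1)b^{1/(p+1)}\big)$, the product is at most
$e^{C\rho}$. Induction on $l$ yields
$[\xi_i]_l\leq2^{-\varepsilon i}e^{C\rho}$. For $l=1$ this is a Lipschitz
bound, which shows that the curve cannot leave the ball within $I$ if $K$
is large. Thus \eqref{eq:curve} holds.

Let now $0<a<1$. Let $\nu$ be the unit vector in the direction of
$(\sigma_0,\dots,\sigma_n)$, and set $y(r):=Y(w+r\nu)$ for
$w\in\nu^\perp\simeq\erre^n$. Since
$Y=(1-\lambda)(M_j+\sigma_j\xi_j)+\lambda M_{j+1}+\sigma_n\xi_n$, the lower
bound in \eqref{eq:c2} holds for every $\partial_iY$, and
$\partial_nY=\sigma_n$. In particular $y'\geq\nu_n\sigma_n$, so $y$ is a
diffeomorphism of $\erre$. In $y'=\sum_i\nu_i\partial_iY$, keep only the
least index $i$ with $2^{(\kappa-1)i}\geq\rho^p$, or the index $n$ if that is
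smaller. This gives $y'\gtrsim\rho^{-2p/(\kappa-1)}$. By \eqref{eq:c2}, the
$a$-norm of $y'$ on a unit interval is $\lesssim\rho^p$. Therefore
\eqref{eq:curve} holds for $\xi(\tau,w):=w+y^{-1}(\tau)\nu$ and
$J:=1/y'(y^{-1}(\tau))$.

\smallskip\noindent
\textsl{Step 4: conclusion.} We have
\[
q_{j,\lambda}(\tau)=\E\int_{\erre^n}\Psi(\tau,w)\,dw,\qquad
\Psi(\tau,w):=(e_j\varphi)(\xi(\tau,w))\,J(\tau,w),
\]
where the expectation is over $\vartheta$. By \eqref{eq:curve} and
$|\xi_i|\leq(1+i)\rho$, the function $|\xi(\cdot,w)|^2-|\xi(\tau,w)|^2$ has
$(a\vee1)$-norm $\lesssim\rho\Lambda^2$ on $I$. It vanishes at $\tau$, so it
is bounded by one on the smaller interval obtained by increasing $K$.
Combining this with \eqref{eq:c1} and \eqref{eq:curve} and increasing $K$
again, we get
\[
\|\Psi(\cdot,w)\|_{a;I}\leq\Lambda^{-1}N(\tau,w),\qquad
N(\tau,w):=2^{-\kappa j}(\Theta_{2K}\varphi)(\xi(\tau,w))\,J(\tau,w).
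\]
Write $a=k+\theta$. Then $|\partial_\tau^l\Psi|\leq N$ for $l\leq k$ and, for
all $\tau,\tau'\in\erre$,
\[
|\partial_\tau^k\Psi(\tau,w)-\partial_\tau^k\Psi(\tau',w)|
\leq\big(N(\tau,w)+N(\tau',w)\big)\,|\tau-\tau'|^\theta .
\]
Indeed, either one point lies in the interval $I$ attached to the other,
or $|\tau-\tau'|^\theta\geq1/\Lambda$ at both points, and then we bound the
two terms separately. By \eqref{eq:bdd},
$\E\int N(\tau,w)\,dw\lesssim2^{-\kappa j}$ for almost every $\tau$. By
continuity of $N$ and Fatou's lemma, this holds for every $\tau$.
Fubini's theorem now gives \eqref{eq:q}.
\end{proof}

\section{Existence and regularity of the density}\label{sec:main}
Besides \eqref{eq:L}, we shall occasionally use the matching upper bound
\begin{equation}\label{eq:U}
\E|Z(t,x)-Z(s,y)|^2\lesssim\sd(s,y)^{2\gamma},\qquad
\sd(s,y):=(t-s+|x-y|^2)^{1/2},
\end{equation}
for $(s,y)\in[0,t]\times\co$. Our main result is the following.

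\begin{thm}\label{thm:main}
Let $u$ be the mild solution to \eqref{eq:spde} and $X=u(t,x)$.
\begin{itemize}
\item[(a)] If $\limsup_{r\to0}g(r)/r^2>0$, then $X$ has a density. The
same holds if $Q$ preserves positivity, $f$ is locally $\alpha$-H\"older
for some $0<\alpha<1$, and $\limsup_{r\to0}g(r)/r^{2/(1-\alpha)}>0$.
\item[(b)] Assume \eqref{eq:L}, let $f\in\Lpol^\alpha$ with $\alpha\geq0$,
and suppose that $\beta=\alpha-1+2/\gamma>0$. Then $X$ has a density in
$\cC^\beta$ under any one of the following conditions:
\begin{itemize}
\item[(i)] $Q$ preserves positivity;
\item[(ii)] $\gamma<2$, and either $\alpha=0$ or $\alpha\geq1$;
\item[(iii)] $\gamma<2$ and \eqref{eq:U} holds.
\end{itemize}
\end{itemize}
\end{thm}

\begin{rmk}\label{rmk:open}
Case (ii) contains the statement of \cite[Thm.~5.1]{MNQ}, and case (i)
covers every $\alpha$ under the assumptions used in its proof. Two
questions are not settled here. If $\gamma<2$, $0<\alpha<1$, and neither
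(i) nor (iii) holds, we only obtain $\cC^{2/\gamma-1}$, from (ii). If
$\gamma\geq2$, we do not claim that the exponent $\beta>0$ is optimal.
\end{rmk}

\begin{example}\label{ex:cube}
Let $\co={]0,\pi[^d}$ and $Q=(I-\Delta)^{-\mu}$, with $\mu\geq0$,
$\mu>d/2-1$ and $\mu\neq d/2$. Set $\gamma:=1\wedge(\mu+1-d/2)$. Expanding in
eigenfunctions, the increment of $Z$ between two points at parabolic
distance $\sd$ has variance
\[
\lesssim\sum_{k\in\mathbb N^d}|k|^{-2\mu-2}\big(1\wedge|k|^2\sd^2\big)
\lesssim\sd^{2\gamma}.
\]
So $Z$ is continuous and \eqref{eq:U} holds. For $\mu>0$ one has
$Q=c\int_0^\infty r^{\mu-1}e^{-r}S(r)\,dr$. Hence $Q$ preserves positivity
and, for small $s$,
\[
g'(s)=c\int_0^\infty r^{\mu-1}e^{-r}G_{2s+r}(x,x)\,dr\gtrsim s^{\gamma-1}.
\]
For $\mu=0$ and $d=1$, which is space-time white noise,
$g'(s)=G_{2s}(x,x)\gtrsim s^{-1/2}$. Thus \eqref{eq:L} holds at every
$x\in\co$. With $d=2$ one obtains every $\gamma\in{]0,1]}$.
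\end{example}

\begin{example}\label{ex:one}
Let $\gamma>1$, $\co={]-1,1[}$, $x=0$, and $b(y):=|y|^{\gamma-1}(1-y^2)$.
Take $B=\ip\cdot e\,b$ for a unit vector $e$. Then $B\,dW=b\,d\sw$ with a
real Brownian motion $\sw$, and $Q=\ip\cdot b\,b$ preserves positivity. We
have $S(r)b=\Gamma[2r]*\tilde b$, where $\tilde b$ is the periodic extension
of $b$ that is odd about $\pm1$. As $\tilde b$ is even and H\"older
continuous, $Z$ is even in $y$ and continuous. Moreover
$[S(r)b](0)\sim c\,r^{(\gamma-1)/2}$, so $g(r)$ is comparable to $r^\gamma$.

If $\gamma<2$, then $|[S(r)b](y)|\lesssim(\sqrt r+|y|)^{\gamma-1}$,
$|\partial_rS(r)b|=|\partial_y^2S(r)b|\lesssim r^{(\gamma-3)/2}$ and
$\partial_y[S(r)b](0)=0$. Hence
\[
\big|[S(r+t-s)b](0)-[S(r)b](y)\big|\lesssim
\sd^{\gamma-1}\wedge\sd^2r^{(\gamma-3)/2}.
\]
Integrating the square in $r$ and adding $g(t-s)$, we obtain \eqref{eq:U}.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}(a)}
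We treat the first assertion as the case $\alpha=0$. Let $r$ run through a
sequence tending to $0$ along which $r\sigma^{\alpha-1}\lesssim1$, where
$\sigma:=g(r)^{1/2}$. With $I:=[t-r,t]$, set $z^r:=z_*-\xi_Iv_I$ and
$u_\tau:=\cU(z^r+\tau v_I)$. Then $X=u_{\xi_I}(t,x)$, and $\xi_I$ is
independent of $z^r$. Since
$v_I=\E[(Z-Z(\cdot\wedge(t-r)))\,\xi_I]$, the continuity of $Z$ gives
$\|v_I\|\to0$.

Fix $R$ and $L$, and suppose that $\|z^r\|\leq R$ and $L\|v_I\|\leq1$. Then
$u_{\pm L}$ are bounded in terms of $R$ alone. Apply Lemma \ref{lm:var}
with the constant barrier $\|v_I\|$ if $\alpha=0$, and with the barrier
$v_I$ if $\alpha>0$. Using \eqref{eq:lip}, \eqref{eq:jensen} and
$L\sigma\leq1$ in the second case, we obtain in both cases
\[
\int_{-L}^L|\partial_\tau u_\tau(t,x)-\sigma|\,d\tau\leq C_R\,r(L\sigma)^\alpha .
\]
Let $A\subset\erre$ be a Borel null set. The derivative of a Lipschitz
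function vanishes almost everywhere on the preimage of $A$. So
$\{\tau\in[-L,L]:u_\tau(t,x)\in A\}$ has measure at most
$C_R\,r\sigma^{\alpha-1}L^\alpha$. As $\alpha<1$, we can fix $L=L(R)$ so that
this is at most $L$. Thus there is $c_R>0$ such that, for all small $r$,
\[
\P(X\notin A\,|\,z^r)\geq c_R\qquad\text{on }\{\|z^r\|\leq R\}.
\]
Now $z^r=z_*$ up to time $t-r$, and as $r\to0$ these restrictions generate
the $\sigma$-algebra of $z_*$. Hence $\P(X\notin A\,|\,z^r)\to1_{\{X\notin A\}}$
in $L^2(\Omega)$. Since $z^r\to z_*$ in probability, we conclude that
$X\notin A$ almost surely on $\{\|z_*\|<R\}$. As $R$ is arbitrary,
$\P(X\in A)=0$. \qed

\subsection{Proof of Theorem \ref{thm:main}(b)}
We apply Proposition \ref{prop:crit} to the representation in Proposition
\ref{prop:alt}. The three cases below cover (i)--(iii), because
$\alpha=0$ and $\beta>0$ force $\gamma<2$. In each of them $\kappa>1$ and
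$a+\kappa-1=\beta$.

\smallskip\noindent
\textsl{Case 1: $\gamma<2$, and $\alpha=0$ or $\alpha\geq1$.} We have
$F\circ\cU\in\Lpol^\alpha$, by Proposition \ref{prop:wp} or Lemma
\ref{lm:smooth}, and $\ell_j$ has norm at most $\delta_j$ on $E$. By
\eqref{eq:ej} and \eqref{eq:scales}, \eqref{eq:c1} holds with $a=\alpha$
and $\kappa=2/\gamma$.

\smallskip\noindent
\textsl{Case 2: $0<\alpha\leq1$, and} (i) \textsl{or} (iii). There is a
barrier $\omega_j\geq|v_j|$ from time $s_j$ with
$\omega_j(t,x)\lesssim2^{-j}$. Under (i), take $\omega_j=v_j$. Under (iii),
\eqref{eq:vh} and \eqref{eq:U} give $|v_j|\leq\sigma_j+C\sd^\gamma$, and we
take
\[
\omega_j(s,y):=\sigma_j+C\big(\delta_j+|x-y|^2+2d(s-s_j)\big)^{\gamma/2}.
\]
This is a concave function of a solution of the heat equation, hence a
barrier. By \eqref{eq:ej}, \eqref{eq:lip} and \eqref{eq:jensen},
$|e_j|\lesssim\rho^p|\xi_j|^\alpha\delta_j2^{-\alpha j}$. So \eqref{eq:c1}
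holds with $a=0$ and $\kappa=\alpha+2/\gamma$.

\smallskip\noindent
\textsl{Case 3: $\alpha>1$ and} (i). Write
\[
e_j=-\xi_j\int_0^1\ell_j\big[D(F\circ\cU)(z_j+\lambda\xi_jv_j)\,v_j\big]\,d\lambda .
\]
By \eqref{eq:jensen}, $\ell_j$ has norm at most $\delta_j\sigma_j$ on
$E_{v_j}$. Lemma \ref{lm:smooth} therefore gives \eqref{eq:c1} with
$a=\alpha-1$ and $\kappa=1+2/\gamma$, as well as the first bound in
\eqref{eq:c2}. For the second bound, let $i<j$. Then
$\partial_iM_j=\psi(t,x)$, where $\psi:=R_Vv_i$ and
$V=V(z_j)\leq K:=C\rho^p$. The function $\psi$ vanishes up to time $s_i$ and
solves $(\partial_s-\Delta+V)\psi=Bh_i\geq0$. On $[s_i,t]$, the function
$e^{-K(s-s_i)}v_i$ is a subsolution of this problem. Hence
$\partial_iM_j\geq e^{-K\delta_i}\sigma_i$, and \eqref{eq:c2} follows from
$\delta_i\lesssim2^{-(\kappa-1)i}$. \qed

\section{Optimality of the exponents}\label{sec:opt}
In this section $u_0=0$. We prove the following two results.

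\begin{thm}\label{thm:sharp}
Let $0<\gamma<2$, and assume \eqref{eq:L} and \eqref{eq:U}. If $\gamma>1$,
assume also that $\co$ and the paths of $Z$ are invariant under
$y\mapsto2x-y$. Then for every $\alpha\geq0$ there is an increasing
$f\in\Lpol^\alpha$, of class $C^\alpha$ if $\alpha$ is an integer, such that
the density of $X$ belongs to $\cC^\beta$ but to no $\cC^{\beta'}$ with
$\beta'>\beta$.
\end{thm}

By Examples \ref{ex:cube} and \ref{ex:one}, these assumptions can be met
for every $\gamma\in{]0,2[}$ with a positivity preserving $Q$.

\begin{thm}\label{thm:core}
In Example \ref{ex:one}, let $f(\tau)=\eta\tau+K|\tau|^\alpha\sgn\tau$, with
$0<\alpha<1$ and $K$ large enough. If $\gamma>2/(1-\alpha)$, then
$\P(X=0)>0$. If $\gamma=2/(1-\alpha)$, then $X$ has a density, which is not
essentially bounded.
\end{thm}

Taking $\alpha$ small, we see that every $\gamma>2$ allows an atom for some
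continuous $f$.

\subsection{Comparison with the linear equation}
\begin{lemma}\label{lm:gir}
Under the assumptions of Theorem \ref{thm:sharp}, let $b$ be a predictable
field with $|b|\leq\lambda\leq1$, symmetric about $x$ if $\gamma>1$, and let
$\bar u:=Z-\cG b$. For every bounded integrable $\chi$ and bounded Lipschitz
$\psi$,
\[
\big|\E\big[\chi(\bar u(t,x))\psi(\bar u(s,y))-\chi(Z(t,x))\psi(Z(s,y))\big]\big|
\lesssim\lambda\|\chi\|_1\big(\|\psi\|_\infty+\|\psi'\|_\infty\sd(s,y)^\gamma\big).
\]
In particular, $\bar u(t,x)$ has a density bounded uniformly in $b$.
\end{lemma}
\begin{proof}
The interior $L^q$ estimates for the heat equation and the parabolic
Sobolev embedding \cite[Ch.~IV, \S10, and Ch.~II, Lemma~3.3]{LSU} give
$|\nabla\cG b(t,x)|\lesssim\lambda$ and, for every $\theta\in{]0,1[}$,
\[
|\cG b(s,y)-\cG b(t,x)-\nabla\cG b(t,x)\cdot(y-x)|\lesssim\lambda\,\sd^{1+\theta}.
\]
If $\gamma>1$, the gradient vanishes by symmetry. So in all cases
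$|\cG b(s,y)-\cG b(t,x)|\lesssim\lambda\,\sd^\gamma$.

Put $a_0:=0$ and
\[
a_{j+1}:=\frac1{\sigma_{j+1}}\int_{s_j}^{s_{j+1}}\!\!\int_\co
G_{t-s}(x,y)b(s,y)\,dy\,ds,\qquad h:=\sum_ja_jh_j .
\]
Then $h$ is adapted, $|a_j|\lesssim\lambda2^{-(2/\gamma-1)j}$,
$\|h\|_H\lesssim\lambda$ and $v_h(t,x)=\cG b(t,x)$. By Girsanov's theorem,
$\tilde Z:=Z-v_h$ and $\tilde\xi_j:=\xi_j-a_j$ have the joint law of $Z$ and
$\xi_j$ under a measure $\tilde\P$ such that
\[
D:=\frac{d\P}{d\tilde\P}=\exp\Big(-\sum_ja_j\tilde\xi_j-\frac12\sum_ja_j^2\Big).
\]
Since $\bar u=\tilde Z+v_h-\cG b$, we have $\bar u(t,x)=\tilde Z(t,x)$. By
\eqref{eq:U}, also $|\bar u(s,y)-\tilde Z(s,y)|\lesssim\lambda\,\sd^\gamma$.
Moreover $|D-1|\lesssim\lambda\Xi$, where
$\Xi:=\exp(C\sum_j2^{-(2/\gamma-1)j}|\tilde\xi_j|)$. As
$\tilde Z(t,x)=\sum_j\sigma_j\tilde\xi_j$, integrating first in $\tilde\xi_0$
gives $\tilde\E[\Xi\,|\chi(\tilde Z(t,x))|]\lesssim\|\chi\|_1$. The estimate
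follows, and $\psi=1$ gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
The function $\psi(\tau):=\int_0^\infty\sin(\nu\tau)e^{-\nu^2}\nu^{-1}d\nu$ is
bounded by $\pi/2$, and its derivative is a positive Gaussian. For a
number $\lambda\in{]0,1]}$ to be fixed later, set
\[
N_n:=\exp(e^{n^2}),\qquad A_n:=\lambda N_n^{-\alpha-1/n},\qquad
F(\tau):=\sum_{n\geq1}A_n\psi(N_n\tau),
\]
and $f(\tau):=F(\tau)+\eta\tau$. The series converges in the norm
$\|\cdot\|_{\alpha;\erre}$, and $|F|\leq\lambda$. So $f$ is as in the statement,
and the density of $X$ is in $\cC^\beta$ by Theorem \ref{thm:main}.

Let $\phi(\tau):=\int\cos(\mu\tau)\chi(\mu)\,d\mu$, where
$0\leq\chi\in C_c^\infty(]1,2[)$ is not zero, and let
$\phi_N:=N\phi(N\cdot)$. If the density were in $\cC^{\beta'}$, the
Littlewood--Paley description of this space would give
$|\E\phi_N(X)|\lesssim N^{-\beta'}$. Write
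\[
N:=N_n,\quad A:=A_n,\quad\delta:=N^{-2/\gamma},\quad
\varepsilon:=\tfrac13(2/\gamma-1),\quad R:=N^\varepsilon\delta .
\]
It is then enough to prove that, for large $n$,
\begin{equation}\label{eq:goal}
\E\phi_N(X)\gtrsim AN\delta=\lambda N^{-\beta-1/n}.
\end{equation}
Note that $NR\to0$ and $NR^2=o(\delta)$. Let $F_<$ be the sum of the first
$n-1$ terms of $F$. Each of its derivatives is bounded by $N^{o(1)}$. The
sum of the terms after the $n$-th is $O(N^{-k})$ for every $k$.

\smallskip\noindent
\textsl{Step 1: expansion.} Let $\tilde u$ and $\bar u$ agree with $u$ up to
time $t-R$, and afterwards solve the equation with $F$ replaced by $F_<$
and by $0$, respectively. Denote their values at $(t,x)$ by $\tilde X$ and
$\bar X$. Lemma \ref{lm:gir} applies to $\bar u$, with $b=1_{[0,t-R]}F(u)$,
which in the case $\gamma>1$ is symmetric by uniqueness. We have
$\|u-\bar u\|\leq R$ and $\|\tilde u-\bar u\|\leq R$. Since
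$R\|F_<'\|_\infty\to0$, we also have $\|u-\tilde u\|\lesssim AR$. Hence
$F(u)-F_<(\tilde u)=A\psi(N\bar u)+O(ANR)$, and
\[
X-\tilde X=-A\int_0^R\!\!\int_\co G_r(x,y)\,\psi(N\bar u(t-r,y))\,dy\,dr+O(ANR^2).
\]
As $\bar X$ has a bounded density, $\E|\phi_N'(\bar X)|\lesssim N$ and
$\E\sup_{|\tau|\leq R}|\phi_N''(\bar X+\tau)|\lesssim N^2$. Taylor's formula
therefore gives
\begin{equation}\label{eq:exp}
\E\phi_N(X)=\E\phi_N(\tilde X)
+A\int_0^R\!\!\int_\co G_r(x,y)\bar T(r,y)\,dy\,dr+O(AN^2R^2),
\end{equation}
where $\bar T(r,y):=-\E[\phi_N'(\bar X)\,\psi(N\bar u(t-r,y))]$. The error
is $o(AN\delta)$.

\smallskip\noindent
\textsl{Step 2: the first term is negligible.} Let $I=[t-R,t]$, and
condition on $Z-\xi_Iv_I$. Then
$\tilde X=\mathrm{const}+\sigma_I(\xi_I+\Phi(\xi_I))$, where $\sigma_I\Phi$ is
the contribution of the drift on $I$. Differentiating the equation for
$\tilde u$ with respect to $\xi_I$, we find, for each $k\geq1$,
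\[
\|\Phi^{(k)}\|_\infty\leq N^{o(1)}R/\sigma_I\lesssim N^{o(1)}R^{1-\gamma/2}\to0 .
\]
Repeated integration by parts in $\xi_I$ then gives
$|\E e^{i\mu N\tilde X}|\leq C_k(N\sigma_I)^{-k}$ for $\mu\in[1,2]$. Since
$N\sigma_I\gtrsim N^{\varepsilon\gamma/2}$, it follows that
$\E\phi_N(\tilde X)=O(N^{-k})$ for every $k$.

\smallskip\noindent
\textsl{Step 3: the range $L\delta\leq r\leq R$.} Here $L\geq1$ will be
fixed later. The variable $\bar X$ is the sum of an
$\mathcal F_{t-r}$-measurable variable $\bar X_r$ and of a centered Gaussian
variable of variance $g=g(r)$, independent of $\mathcal F_{t-r}$. Put
$\Upsilon:=|\Gamma[g/2]*\phi_N'|$. Since $\Gamma[g/2]\leq\sqrt2\,\Gamma[g]$,
\[
|\bar T|\lesssim\E|\Gamma[g]*\phi'_N|(\bar X_r)
\leq\E(\Gamma[g/2]*\Upsilon)(\bar X_r)\leq\sqrt2\,\E\Upsilon(\bar X)
\lesssim\|\Upsilon\|_1 .
\]
For every $k$, the function $\phi'$ is the $2k$-th derivative of a Schwartz
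function, so $\|\Upsilon\|_1\leq C_kN(N^2g)^{-k}$. By \eqref{eq:L},
$N^2g\gtrsim(r/\delta)^\gamma$. Hence $|\bar T|\lesssim N(\delta/r)^2$, and this
range contributes at most $CN\delta/L$, in absolute value, to the integral
in \eqref{eq:exp}.

\smallskip\noindent
\textsl{Step 4: the range $r\leq L\delta$.} Let $T$ be defined as $\bar T$,
with $Z$ in place of $\bar u$. By Lemma \ref{lm:gir},
$|\bar T-T|\lesssim\lambda N(1+N\sd^\gamma)$, where $\sd=\sd(t-r,y)$. Since
$\int G_r(x,y)\sd^\gamma dy\lesssim r^{\gamma/2}$, replacing $\bar T$ by $T$
changes the integral by at most $C_L\lambda N\delta$. With $Z_1:=Z(t,x)$ and
$Z_2:=Z(t-r,y)$,
\begin{gather*}
T=\frac{N^2}2\int_1^2\!\!\int_0^\infty\frac\mu\nu\,\chi(\mu)\,e^{-\nu^2}
\big(e^{-\Sigma_-/2}-e^{-\Sigma_+/2}\big)\,d\nu\,d\mu,\\
\Sigma_\pm:=N^2\,\E(\mu Z_1\pm\nu Z_2)^2 .
\end{gather*}
By \eqref{eq:U} there is $\sd_0>0$ such that $\E Z_1Z_2\geq0$ when
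$\sd\leq\sd_0$, and then the integrand is nonnegative. The region
$\sd>\sd_0$ contributes $o(N\delta)$, because $|T|\lesssim N$. If
$r\leq\delta$, $|y-x|\leq\sqrt\delta$ and $|\mu-\nu|\leq1/N$, then
$\Sigma_-\lesssim1$ by \eqref{eq:U}, while $\Sigma_+\gtrsim N^2$. Thus
$T\gtrsim N$ for such $(r,y)$. These points have mass $\gtrsim\delta$ for the
measure $G_r(x,y)\,dy\,dr$.

Collecting the estimates, we obtain
\[
\E\phi_N(X)\geq AN\delta\,\big(c-C/L-C_L\lambda-o(1)\big),
\]
where $c>0$ and $C$ depend neither on $L$ nor on $\lambda$. Choosing first
$L$ large and then $\lambda$ small gives \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:core}}
We use a barrier of the kind familiar from deterministic dead core
problems (see \cite{BS}). Let $\nu:=2/(1-\alpha)>2$. Choose
$\theta\in{]0,1/2[}$ such that $\gamma-1+2\theta>2$ and, if $\gamma>\nu$,
such that $\gamma-1+2\theta\geq\nu$. Extend $\sw$ by $0$ to negative times,
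and set
\[
\zeta(s,y):=b(y)\int_0^se^{-(s-r)/y^2}d\sw(r)
=b(y)\int_0^\infty y^{-2}e^{-r/y^2}\big(\sw(s)-\sw(s-r)\big)\,dr,
\]
with $\zeta(s,0):=0$. Differentiating the kernel, we get, for $k=0,1,2$,
\begin{equation}\label{eq:zeta}
|\partial_y^k\zeta(s,y)|\lesssim|y|^{\gamma-1-k}
\int_0^\infty e^{-r/2}\,|\sw(s)-\sw(s-ry^2)|\,dr .
\end{equation}
As $\sw$ is $\theta$-H\"older, $\zeta(s,\cdot)$ is of class $C^2$. Since
$d\zeta=-y^{-2}\zeta\,ds+b\,d\sw$, the function $v:=u-\zeta$ solves
\[
(\partial_s-\partial_y^2)v=\partial_y^2\zeta+y^{-2}\zeta-F(v+\zeta)
\]
with zero initial and boundary values.

Let $P:=\varepsilon+t-s+y^2$ with $\varepsilon\geq0$, and suppose that
\begin{equation}\label{eq:event}
|\zeta|\leq\Lambda P^{\nu/2},\qquad
|\partial_y^2\zeta+y^{-2}\zeta|\leq\Lambda P^{\nu/2-1}
\qquad\text{on }[0,t]\times\co .
\end{equation}
The function $\bar v:=2\Lambda P^{\nu/2}$ satisfies
$|(\partial_s-\partial_y^2)\bar v|\leq C_\nu\Lambda P^{\nu/2-1}$. On
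$\{v>\bar v\}$ we have $F(v+\zeta)\geq K\Lambda^\alpha P^{\nu/2-1}$, because
$\alpha\nu/2=\nu/2-1$. If $K\geq(1+C_\nu)\Lambda^{1-\alpha}$, testing with
$(v-\bar v)^+$ gives $v\leq\bar v$, and likewise $v\geq-\bar v$. Thus
\eqref{eq:event} implies $|X|\leq2\Lambda\varepsilon^{\nu/2}$.

Call an interval $I$ \emph{good} if the $\theta$-H\"older seminorm of $\sw$
on $I$ is at most $M|I|^{1/2-\theta}$. By scaling, we can fix $M$ so that
every interval is good with probability at least $1/2$.

If $\gamma>\nu$ and $[0,t]$ is good, then \eqref{eq:zeta} gives
$|\partial_y^k\zeta|\lesssim|y|^{\nu-k}$. So \eqref{eq:event} holds with
$\varepsilon=0$ and a deterministic $\Lambda$, and $\P(X=0)\geq1/2$.

If $\gamma=\nu$, cut $[0,t]$ at the points $t-2^{-j}t$, $1\leq j\leq n$, and
put $\varepsilon:=2^{-n}t$. By independence, all $n+1$ pieces are good with
probability at least $2^{-n-1}$. The pieces that meet $[s-r,s]$ have length
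at most $\varepsilon+t-s+r$. Summing a geometric series, we get on this
event
\[
|\sw(s)-\sw(s-r)|\lesssim r^\theta(\varepsilon+t-s+r)^{1/2-\theta}.
\]
By \eqref{eq:zeta},
$|\partial_y^k\zeta|\lesssim|y|^{\nu-1+2\theta-k}P^{1/2-\theta}$, which gives
\eqref{eq:event} with $\Lambda$ independent of $n$. Therefore
$\P(|X|\leq C2^{-n\nu/2})\geq2^{-n-1}$ for all $n$. The density exists by
Theorem \ref{thm:main}(a), and it cannot be essentially bounded because
$\nu>2$. \qed

\end{document}
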